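# Exact Exponents for the Onset of Nontrivial Scaling in Textured Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** In experiments and simulations, the disorder function of an emerging pattern first scales trivially, $\bar\delta(\beta)\sim t^{-\beta/2}$. After saturation its exponent is nonlinear in $\beta$ and depends on the system. We derive such a change rigorously from the Swift-Hohenberg equation in the limit of weak initial noise. The early law holds with a universal prefactor. With a fourfold anisotropy of any strength, close enough to onset, it gives way just after saturation to the exponent $\sigma_L=\frac12\min(\beta,1)$, although the pattern has only one large length. With twofold anisotropy the scaling stays trivial, and without anisotropy the disorder rebounds to order one.

---

A pattern that grows out of noise differs from run to run and has to be described statistically [1]. For a field $v({\bf x})$ that is locally a sum of waves of unit wavenumber, one such description is the disorder function [2],

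$$\bar\delta(\beta)=(2-\beta)\frac{\langle|Dv|^\beta\rangle}{\langle|v|\rangle^\beta},\qquad D=\triangle+1,\quad 0<\beta<2. \tag{1}$$

Its scaling is called trivial if $\bar\delta(\beta)\sim\bar\delta(1)^\beta$. In a vibrated granular layer, Goldman et al. [3] found trivial scaling with exponent $\sigma_E\approx\beta/2$ until the amplitude saturated, and a nonlinear exponent $\sigma_L(\beta)$ afterwards. They inferred that the later relaxation involves several lengths. In this paper we compute the exponents on both sides of saturation from an equation of motion, and we show that one large length is enough to make $\sigma_L$ nonlinear.

We first recall what is known. In the Swift-Hohenberg equation the width of the structure factor decays as $t^{-1/2}$ before saturation [4], and with numerical exponents between $1/5$ and $1/3$ afterwards [5]. Gunaratne et al. [6] found both stages of $\bar\delta(\beta)$ numerically. Hu et al. [7] explained the first by linearization and identified a third, noise-driven stage. Anisotropic versions of the equation have also been simulated [8]. We know of no derivation of a nonlinear $\sigma_L(\beta)$.

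Two earlier ideas guide our analysis. The first is that a saturated state grown from weak noise is a local function of the linearly amplified noise [9]. Hairer, Lê and Rosati [10] made this rigorous for the Allen-Cahn equation, whose fronts form on the zero set of a Gaussian field. The second is that thin walls dominate high moments, as in Porod's law and in the bifractal statistics of Burgers shocks [11].

We study, on the whole plane,

$$\partial_tu=(\epsilon-\Omega)u-u^3,\qquad \Omega=D^2+\gamma\,\partial_1^2\partial_2^2,\qquad u({\bf x},0)=a\,\xi({\bf x}), \tag{2}$$

with $\epsilon>0$ and $\gamma\ge0$. The symbol of $\Omega$ is $\omega=(|{\bf k}|^2-1)^2+\gamma k_1^2k_2^2$. It vanishes on the unit circle if $\gamma=0$, and only at $\pm{\bf e}_1,\pm{\bf e}_2$ if $\gamma>0$. The field $\xi$ is Gaussian white noise smoothed by a radial Schwartz kernel, with power spectrum $P({\bf k})>0$ at $|{\bf k}|=1$.

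As in Ref. [3], harmonics are filtered out. We put $v=\chi u$, where $\chi$ is a smooth radial Fourier multiplier, equal to 1 for $0.8\le|{\bf k}|\le1.2$ and to 0 outside $0.7<|{\bf k}|<1.3$. The reference wavenumber in (1) is the critical one and is not fitted. Brackets denote noise averages, which equal spatial averages by ergodicity.

Let $g=e^{t(\epsilon-\Omega)}a\xi$ be the linear solution and $A(t)$ its rms value. Laplace's method gives

$$A^2=a^2e^{2\epsilon t}\int Pe^{-2t\omega}d^2k,\qquad \frac{d\ln A}{dt}=\epsilon-O\Big(\frac1{1+t}\Big). \tag{3}$$

We define the saturation time by $A(t_*)=1$, so that $t_*\sim\epsilon^{-1}\ln(1/a)$, and we put $L=t_*^{1/2}$. All limits are taken as $a\to0$ and $t=t(a)\to\infty$, with $\epsilon,\gamma,\beta$ fixed. The constants $c,C>0$ do not depend on $a$ or $t$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^2)$.

One inequality is used throughout. Let $\tilde u$ obey the equation in (2) with an added source $f$, and put $w=u-\tilde u$. For $0<\kappa\le1$ take the weight $\rho=\exp(-\kappa\sqrt{1+|{\bf x-y}|^2})$. Then $\rho\Omega\rho^{-1}=\Omega+\kappa Q$, where $Q$ is a third-order operator whose coefficients and their derivatives are uniformly bounded. Integration by parts and interpolation give $|\int\phi Q\phi|\le\int\phi\Omega\phi+C\|\phi\|^2$. Hence

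$$\frac12\frac d{dt}\|\rho w\|^2\le(\epsilon+C\kappa)\|\rho w\|^2-\int\rho^2w(u^3-\tilde u^3)+\|\rho w\|\,\|\rho f\|, \tag{4}$$

and the integral is nonnegative. This gives uniqueness for (2), and existence by truncation of the data.

Taking $\tilde u=0$, $\kappa=1$ and using $\int\rho^2u^4\ge c\|\rho u\|^4$, we find a deterministic bound on the $L^2$ norm of $u$ in every unit square for $t\ge1$. Convolutions of $u$ with Schwartz kernels, such as $v$ and $Dv$, are therefore bounded. If instead $w$ and $f$ are statistically homogeneous and $w(0)=0$, we integrate (4), average, and let $\kappa\to0$ to obtain

$$\|w(t)\|_{\rm rms}\le\int_0^te^{\epsilon(t-s)}\|f(s)\|_{\rm rms}\,ds. \tag{5}$$

**For every $\epsilon>0$ and $\gamma\ge0$, as long as $A^4t\to0$,**

$$\bar\delta(\beta)=(2-\beta)\,\pi^{(\beta-1)/2}\,\Gamma\Big(\frac{\beta+1}2\Big)(4t)^{-\beta/2}\,[1+o(1)]. \tag{6}$$

In particular $\bar\delta(1)\simeq1/(2\sqrt t)$, whatever the noise spectrum or the distance from onset.

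To prove this, take $\tilde u=g$ and $f=g^3$. By (3), $A(s)\le CA(t)e^{-3\epsilon(t-s)/4}$ for $s\le t$, so (5) gives

$$\|u-g\|_{\rm rms}\le CA^3. \tag{7}$$

The multipliers $\chi$ and $D\chi$ are bounded. The fields $\chi g$ and $D\chi g$ are Gaussian. Their variances are asymptotically $A^2$ and $A^2/(4t)$, because $p=|{\bf k}|^2-1$ carries the weight $e^{-2tp^2}$. The error (7) is negligible beside both when $A^4t\to0$, and the Gaussian absolute moments give (6).

Our main result continues this law through saturation.

**Let $\gamma>0$, and let $\epsilon$ be below a threshold $\epsilon_0(\gamma)>0$. Let $\lambda=\frac23\epsilon+O(\epsilon^2)$ be the rate at which squares decay into rolls, defined below. Then for $1\ll t\le t_*+t_*^{o(1)}$,**

$$\bar\delta(\beta)=t^{-\beta/2+o(1)}\,W^{\max(\beta-1,0)},\qquad W=\min(W_0,L),\quad W_0=\max\big(1,e^{\lambda(t-t_*)}\big). \tag{8}$$

Thus the scaling is trivial up to $t_*$. The moments with $\beta>1$ then grow, until at $t=t_*+(2\lambda)^{-1}\ln t_*$ we reach $W=L$. For the rest of the window,

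$$\bar\delta(\beta)=t^{-\sigma_L(\beta)+o(1)},\qquad \sigma_L(\beta)=\tfrac12\min(\beta,1). \tag{9}$$

In a form that needs no clock, $\ln\bar\delta(\beta)/\ln\bar\delta(1)$ changes from $\beta$ to $\min(\beta,1)$.

The proof compares $u$, near each point, with an exactly periodic solution. It has five steps. By (6) we may assume $A(t)\ge L^{-1}$, so that $t\sim L^2$. We put $\bar A=\min(A(t),1)$ and $M_\beta=\langle|Dv|^\beta\rangle$. The notation $X\lesssim Y$ means $X\le L^{o(1)}Y$ with a deterministic factor.

*First, we describe the seed.* Define $t_1$ by $A(t_1)=L^{-4}$, so that $t_*-t_1=O(\ln L)$. Collecting the wavevectors within distance $0.1$ of $\pm{\bf e}_j$, we write

$$u({\bf x},t_1)=L^{-4}\,{\rm Re}\sum_{j=1,2}\Phi_j({\bf x}/L)\,e^{ix_j}+u'({\bf x}).$$

The envelopes $\Phi_1,\Phi_2$ are independent, homogeneous, circular complex Gaussian fields of equal variance. The spectrum of $\Phi_1$ converges, with all its moments, to a multiple of $\exp(-8K_1^2-2\gamma K_2^2)$. That of $\Phi_2$ has the indices exchanged. Hence $(\Phi(0),\nabla\Phi(0))$ has a nondegenerate Gaussian limit.

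The remainder $u'$ consists of $u-g$ and an exponentially small part of $g$, so $\|u'\|_{\rm rms}\le CL^{-12}$. Let $\mathcal G$ be the event that

- $\Phi$ and its first two derivatives are at most $\ln L$ on $|{\bf X}|\le2$, and
- $\int_{|{\bf x}|\le2L}u'^2\le L^{-10}$.

Gaussian concentration [12] and Markov's inequality show that $\mathcal G$ fails with probability $O(L^{-10})$.

*Second, we describe the periodic solutions.* Among $2\pi$-periodic functions even in $x_1$ and $x_2$, the kernel of $\Omega$ is spanned by $\cos x_1$ and $\cos x_2$. For small $\epsilon$ the center manifold theorem [13] gives an invariant surface

$$U=r_1\cos x_1+r_2\cos x_2+O(|r|^3).$$

The surface respects the symmetries of (2), and the correction contains only other Fourier modes. On it,

$$\dot r_1=r_1\big[\epsilon-\tfrac34r_1^2-\tfrac32r_2^2+O(|r|^4)\big], \tag{10}$$

and likewise with the indices exchanged.

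In the invariant sector $r_1\ge r_2\ge0$, $|r|^2\le2\epsilon$, there are three equilibria, all hyperbolic. They are the source $0$, a saddle $S$ with $r_1^2=r_2^2\simeq\frac49\epsilon$ (squares), and a sink $R$ with $r_1^2\simeq\frac43\epsilon$, $r_2=0$ (rolls). We let $\lambda$ be the unstable eigenvalue at $S$. By (10) and symmetry, the mismatch $|r_1-r_2|/|r|$ has logarithmic growth rate

$$\tfrac34\,r_1r_2\,\frac{(r_1+r_2)^2}{|r|^2}\,[1+O(\epsilon)].$$

This is a Lipschitz function, equal to $0$ at the origin and to $\lambda\simeq\frac23\epsilon$ at $S$.

For $z\in\mathbb C^2$ with $|z|\le2\ln L$, let $U_z$ be the solution with $r_j(t_1)=L^{-4}|z_j|$, translated so that its phases are $\arg z_j$. Its initial mismatch is $m=\big||z_1|-|z_2|\big|/|z|$.

Equation (2) is a gradient flow, so the orbit spends a bounded time outside fixed small neighborhoods of the equilibria. By hyperbolicity, the time integral of its distance to an equilibrium is bounded during each visit. Integrating the growth rates of $|r|$ and of the mismatch then gives the following itinerary.

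- The orbit stays near $0$, with $|r|\asymp|z|A(t)$, until $t_z=t_*-\epsilon^{-1}\ln|z|+O(1)$.
- It stays near $S$ for a time $\lambda^{-1}\ln(1/m)+O(1)$.
- It then converges exponentially to the roll belonging to the larger $|z_j|$.

*Third, we bound the sensitivity of $U_z$ to nonperiodic perturbations.* Let $\Lambda(U)$ be the top of the spectrum of $\epsilon-\Omega-3U^2$ on $L^2(\mathbb R^2)$. We claim that, for small $\epsilon$,

$$\Lambda(0)=\epsilon,\qquad\Lambda(S)=\lambda,\qquad\Lambda(R)=0. \tag{11}$$

The first value is immediate. For the others we use Bloch waves, as in the stability theory of rolls [14].

At Bloch vector ${\bf q}\in[-\frac12,\frac12]^2$ we have $\Omega\ge c|{\bf q}|^2$. Nonnegative spectrum therefore requires ${\bf q}=\sqrt\epsilon\,{\bf Q}$ with ${\bf Q}$ bounded. A gap separates four eigenvalues from the rest. By perturbation theory they are the eigenvalues of a Hermitian matrix $\epsilon H({\bf Q},\sqrt\epsilon)$, with $H$ smooth. In the basis $\cos x_1,\cos x_2,\sin x_1,\sin x_2$,

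$$H({\bf Q},0)=H_0-{\rm diag}(d_1,d_2,d_1,d_2),\qquad d_1=4Q_1^2+\gamma Q_2^2,\quad d_2=\gamma Q_1^2+4Q_2^2.$$

Projecting $3U^2$ on this basis gives $H_0={\rm diag}(-2,-1,0,-1)$ at $R$. At $S$, the sine block of $H_0$ vanishes, and the cosine block has diagonal entries $-\frac23$ and off-diagonal entries $-\frac43$. The eigenvalues there are $\frac23,0,0,-2$.

In both cases the top eigenvalue of $H_0$ is simple. As a function of ${\bf Q}$, the top eigenvalue of $H({\bf Q},0)$ has a strict, nondegenerate global maximum at ${\bf Q}=0$. For small $\epsilon$ the maximum remains nondegenerate and unique. It stays at ${\bf Q}=0$, because the operator is real and its spectrum is even in ${\bf Q}$. At ${\bf Q}=0$ the top eigenvalue is $\lambda$ for $S$, and it is the zero eigenvalue of the translation mode for $R$. This proves (11).

The function $\Lambda$ is Lipschitz in $r$. Hence $\int\Lambda\,dt$ is, up to a bounded error, $\epsilon$ times the time spent near $0$ plus $\lambda$ times the time spent near $S$. The itinerary and $|z|\lesssim1$ now give, for all $t'\in[t_1,t]$,

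$$\exp\int_{t_1}^{t'}\Lambda(U_z)\,ds\lesssim\frac{L^4\bar A}{|z|}\min\Big(\frac1m,W_0\Big). \tag{12}$$

*Fourth, we compare $u$ with $U_z$.* Let $K$ be any one of the finitely many Schwartz kernels used below. We claim that on $\mathcal G$, for $|{\bf x}|\le L$ and $z=\Phi({\bf x}/L)$,

$$\big|K*(u-U_z)({\bf x},t)\big|\lesssim\frac{\bar A}{L|z|}\min\Big(\frac1m,W\Big). \tag{13}$$

Put $T=t-t_1\lesssim1$. Choose a radius $b=L^{o(1)}$ that grows so fast that $b\gg T+\ln L$ and the tail of $K$ beyond $b/2$ contributes $O(L^{-10})$. Let $\tilde u$ solve the equation in (2) from time $t_1$, starting from $u$ within distance $b$ of ${\bf x}$ and from $U_z$ elsewhere.

Apply (4) with $\kappa=1$ and with the weight centered within $b/2$ of ${\bf x}$. It bounds $u-\tilde u$ there, in local $L^2$ norm, by $Ce^{CT-b/4}$. Thus $K*(u-\tilde u)({\bf x},t)=O(L^{-10})$.

The difference $w=\tilde u-U_z$ is square integrable. On $\mathcal G$ the envelopes change by $\lesssim1/L$ across the disc, so $\|w(t_1)\|\lesssim L^{-5}$. Moreover,

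$$\frac12\frac d{dt}\|w\|^2\le\int w(\epsilon-\Omega-3U_z^2)w+C\|w\|_\infty\|w\|^2.$$

The quadratic form is at most $\Lambda\|w\|^2$. It is also at most $C\|w\|^2-c\|w\|_{H^2}^2$. While $\|w\|\le1$, we average these two bounds with weights $1-\|w\|$ and $\|w\|$. Since $\|w\|_\infty\le C\|w\|_{H^2}$, Young's inequality absorbs the cubic term and leaves

$$\frac d{dt}\|w\|\le(\Lambda+C\|w\|)\,\|w\|.$$

Let $E$ be the product of the bound on $\|w(t_1)\|$ and the bound (12). If $TE$ is below a small constant, Gronwall's inequality gives $\|w(t)\|\le2E$. Otherwise $E\gtrsim1$, and we use the boundedness of the left side of (13). Either way we obtain (13) with $W_0$ in place of $W$. The same boundedness lets us replace $W_0$ by $W$, since the right side of (13) is $\gtrsim1$ whenever this replacement matters.

Now take $K$ to be the kernel of $D\chi$. The only integer wavevectors passed by $\chi$ have unit length, so $K*U_z=0$ exactly. For the Gaussian vector $z=\Phi(0)$, the norm $|z|$ is independent of $m$, and $\langle|z|^{-\beta}\rangle\le C$. Also $|z_1|^2/|z|^2$ is uniform on $[0,1]$, so ${\rm Prob}(m\le y)\le\sqrt2\,y$. The complement of $\mathcal G$ contributes only $O(L^{-10})$. Averaging (13), we find

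$$M_\beta\lesssim(\bar A/L)^\beta\,W^{\max(\beta-1,0)}. \tag{14}$$

*Fifth, we prove the matching lower bound.* Let $\phi$ be a real radial kernel whose transform is smooth, supported in $|{\bf q}|<0.2$, and equal to 1 at the origin. The local amplitude of the first roll is $B=2\phi*(e^{-ix_1}u)$. In this definition $u$ may be replaced by $v$, and therefore

$$(\triangle+2i\partial_1)B=2\phi*(e^{-ix_1}Dv).$$

For $U_z$ the corresponding amplitude is the constant $r_1e^{i\theta}$, with $\theta=\arg z_1$. Thus the right side of (13) bounds both $|B-r_1e^{i\theta}|$ and $|\nabla B|$.

Take a smooth radial $\psi$ of unit integral, positive in the open unit disc and zero outside it. For $\ell\ge1$ put $\psi_\ell=\ell^{-2}\psi({\bf x}/\ell)$ and

$$Y=\int(\triangle\psi_\ell-2i\partial_1\psi_\ell)\,B=\int K_\ell\,Dv,\qquad K_\ell=2e^{-ix_1}(\phi*\psi_\ell).$$

The product $K_\ell Dv$ decays rapidly and has spectrum in $|{\bf k}|<2\pi$. By Poisson summation, $Y=\sum_{{\bf n}\in\mathbb Z^2}K_\ell({\bf n})Dv({\bf n})$, a standard device for band-limited functions [15]. We have $|K_\ell|\le C_N\ell^{-2}(1+|{\bf x}|/\ell)^{-N}$ for every $N$. Minkowski's inequality for $\beta\ge1$, and subadditivity of $|\cdot|^\beta$ for $\beta<1$, then give

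$$\langle|Y|^\beta\rangle\le C\,\ell^{\,2\max(1-\beta,0)}M_\beta. \tag{15}$$

Fix $0<\eta<1/3$. We evaluate $Y$ inside a domain and then on a wall.

Inside a domain, take $\ell=L^\eta$. Consider the part of $\mathcal G$ on which, at the origin,

$$2\le|\Phi_1|\le3,\qquad|\Phi_2|\le1,\qquad\partial_1\arg\Phi_1\ge1.$$

It has probability at least $c$. On the disc $|{\bf x}|\le\ell$ we then have $|z|\asymp m\asymp1$ and $r_1\asymp\bar A$, and the bound (13) is $\lesssim\bar A/L$. It follows that $|B-B(0)|\lesssim\bar A\ell/L$. Since $\ell^2<L$, Taylor expansion of the phase gives

$$ {\rm Im}\big(e^{-i\theta(0)}B\big)=\frac{r_1(0)}L\,{\bf x}\cdot\nabla\arg\Phi_1(0)+O\big(\bar AL^{-1+o(1)}\big).$$

Inserting both estimates in $Y$, and using $\int\triangle\psi_\ell=0$, we obtain

$$ {\rm Re}\big(e^{-i\theta(0)}Y\big)=-\frac{2r_1(0)}L\,\partial_1\arg\Phi_1(0)+O\big(\bar A\,\ell^{-1}L^{-1+o(1)}\big).$$

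Hence $|Y|\ge c\bar A/L$, and (15) gives

$$M_\beta\ge cL^{-2\eta}(\bar A/L)^\beta. \tag{16}$$

On the same event $|B(0)|\ge c\bar A$. Since $\langle|B|\rangle\le C\langle|v|\rangle$, we get $\langle|v|\rangle\ge c\bar A$. The reverse bound $\langle|v|\rangle\le C\bar A$ follows from (7) and the boundedness of $v$.

If $\beta\le1$ or $W<L^{3\eta}$, then (16) matches (14) up to a factor $L^{O(\eta)}$. Otherwise $\bar A=1$, and we look at a wall. Take $\ell=L^{1+2\eta}/W$, which lies between $L^{2\eta}$ and $L^{1-\eta}$. Put $h=|\Phi_1|-|\Phi_2|$ and consider the part of $\mathcal G$ on which, at the origin,

$$2\le|\Phi_1|\le3,\qquad|h|\le\frac\ell{2L},\qquad1\le\partial_1h\le2,\qquad|\partial_2h|\le1.$$

It has probability at least $c\ell/L$. For ${\bf x}=\ell{\bf X}$ with $|{\bf X}|\le1$,

$$(L/\ell)\,h({\bf x}/L)=h_0+{\bf X}\cdot{\bf n}+o(1),\qquad |h_0|\le\tfrac12,\quad{\bf n}=\nabla h(0).$$

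At any fixed distance from the line $h_0+{\bf X}\cdot{\bf n}=0$ we have $m\ge cL^{2\eta}/W$. By the itinerary, the orbit left $S$ a diverging time before $t$. Also, the right side of (13) is $\lesssim L^{-2\eta}$.

Consequently $B=r_Re^{i\theta(0)}+o(1)$ on the positive side of the line and $B=o(1)$ on the other, where $r_R$ is the roll amplitude. Since $B$ is bounded everywhere, the divergence theorem gives

$$\ell\,|Y|=2r_R\frac{n_1}{|{\bf n}|}\int_{\rm line}\psi\,ds+o(1)\ge c.$$

By (15),

$$M_\beta\ge c\,\ell^{1-\beta}/L\ge cL^{-2\eta}L^{-\beta}W^{\beta-1}.$$

As $\eta$ is arbitrary, (14) is sharp. Division by $\langle|v|\rangle^\beta\asymp\bar A^\beta$ completes the proof of (8).

The proof also identifies the pattern once $W=L$. It consists of rolls with wavevector ${\bf e}_1$ where $|\Phi_1|>|\Phi_2|$, and ${\bf e}_2$ elsewhere, each carrying the phase of its envelope. The walls are thinner than any power of $L$. Domain sizes, wall curvatures and phase variations all have the single scale $L$. The interiors contribute $L^{-\beta}$ to (1) and the walls contribute $L^{-1}$, up to factors $L^{o(1)}$.

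A nonlinear $\sigma_L$ therefore does not imply a second large length. The envelope argument of Ref. [3] assumes that the envelope gradient is of order $1/L$ everywhere, and this fails at the walls.

We now turn to the dependence on the system. Suppose the anisotropy is twofold, $\Omega=D^2-\gamma\partial_2^2$ with $\gamma>0$. The proof of (6) is unchanged. Only $\pm{\bf e}_1$ are critical, so $z$ is a single complex number and there is no saddle. The matrix $H_0$ at $R$ is ${\rm diag}(-2,0)$, and (13) holds with the minimum replaced by 1. Since $\langle|z|^{-\beta}\rangle\le C$ for $\beta<2$, the upper bound matches (16). For small $\epsilon$ we thus have $\bar\delta(\beta)=t^{-\beta/2+o(1)}$ throughout the window of (8), and the scaling stays trivial.

The isotropic equation behaves in a third way. Let $\Psi$ be Berry's random wave [16], the centered Gaussian field with covariance $J_0(|{\bf x}|)$. Let $Z$ be an independent standard normal variable, and put

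$$N=\big[\chi D\,(2\epsilon+D^2)^{-1}\Psi^3\big](0).$$

**For $\gamma=0$ and every $\epsilon>0$, as long as $A\to0$,**

$$\bar\delta(\beta)=(2-\beta)\Big(\frac\pi2\Big)^{\beta/2}\Big\langle\Big|\frac Z{2\sqrt t}+A^2N\Big|^\beta\Big\rangle\,[1+o(1)]. \tag{17}$$

**Moreover, when $A$ reaches a sufficiently small constant, $\bar\delta(\beta)\ge c$ uniformly as $a\to0$.**

Thus (6) ends when $A^4t\asymp1$, at $t=t_*-(4\epsilon)^{-1}\ln t_*+O(1)$, while the amplitude is still small. The disorder then grows as $A^{2\beta}$, and the order gained in the early stage is lost.

For the proof, put

$$g_3=-\int_0^te^{s(\epsilon-\Omega)}\,g(t-s)^3\,ds.$$

Its rms value is at most $CA^3$. So is its $L^6$ norm over the noise, because all $L^p$ norms, $1\le p<\infty$, are equivalent for Gaussian polynomials of bounded degree [17]. The source needed for $\tilde u=g+g_3$ is $f=\tilde u^3-g^3$, which has rms value $O(A^5)$ for $t\le t_*$. Hence (5) gives $\|u-g-g_3\|_{\rm rms}\le CA^5$.

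Write $\Psi_t=g(t)/A$. For fixed $s$, the field $g(t-s)/A-e^{-\epsilon s}\Psi_t$ tends to zero in every $L^p$ as $t\to\infty$. Dominated convergence, with the bound on $A(s)$ used in (7), gives

$$g_3/A^3=-(2\epsilon+D^2)^{-1}\Psi_t^3+o(1)$$

in rms. The field $\Psi_t$ converges in law to $\Psi$. The Gaussian variable $2\sqrt t\,D\chi\Psi_t(0)$ has variance tending to 1, and its covariance with each $\Psi_t({\bf y})$ is $O(t^{-1/2})$. Therefore

$$\frac{Dv(0)}A=-\frac{Z_t}{2\sqrt t}-A^2N_t+O(A^4)$$

in rms, where $(Z_t,N_t)\to(Z,N)$ in law with bounded second moments.

It remains to check that $N\ne0$. Since $D\Psi=0$, we may replace $\Psi^3$ by $\Psi^3-3\Psi$, whose covariance is $6J_0^3$. Its spectrum is the triple convolution of the unit circle, which fills the disc $|{\bf k}|\le3$. So $N$ has positive variance, and both claims follow, using $\langle|v|\rangle=A\sqrt{2/\pi}\,[1+O(A^2)+o(1)]$.

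In summary, three systems share the early law (6), prefactor included, and differ at saturation. Twofold anisotropy preserves the exponent $\beta/2$. Fourfold anisotropy produces the nonlinear exponent $\frac12\min(\beta,1)$ through the crossover (8). The isotropic equation returns to disorder of order one. This establishes, for weak noise, the contrast between a universal first stage and a system-dependent sequel that was reported in Refs. [3,6,7].

The limits of these results should be kept in mind. The exponents compare quenches of decreasing noise, and the window after saturation is short compared with $t_*$. We have not obtained the slope as $t\to\infty$ at fixed noise. Nor have we treated sustained noise, non-variational terms, or the square planform of the experiment. If later coarsening preserves thin walls and a single length $t^\alpha$, we conjecture that $\sigma_L=\alpha\min(\beta,1)$. The isotropic simulations of Ref. [6] give about $0.09$, $0.15$ and $0.2$ at $\beta=0.5$, $1$ and $1.9$, which bend in this direction but less sharply. Plotting $\ln\bar\delta(\beta)$ against $\ln\bar\delta(1)$ would test the relation without any need to know the time of the quench.

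---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] G. H. Gunaratne, D. K. Hoffman, and D. J. Kouri, Phys. Rev. E **57**, 5146 (1998).

[3] D. I. Goldman, G. H. Gunaratne, M. D. Shattuck, D. J. Kouri, D. K. Hoffman, D. S. Zhang, and H. L. Swinney, arXiv:nlin/0005017; see also D. I. Goldman et al., Physica A **306**, 180 (2002).

[4] H. R. Schober, E. Allroth, K. Schroeder, and H. Müller-Krumbhaar, Phys. Rev. A **33**, 567 (1986).

[5] K. R. Elder, J. Viñals, and M. Grant, Phys. Rev. A **46**, 7618 (1992); M. C. Cross and D. I. Meiron, Phys. Rev. Lett. **75**, 2152 (1995); Q. Hou, S. Sasa, and N. Goldenfeld, Physica A **239**, 219 (1997); D. Boyer and J. Viñals, arXiv:cond-mat/0105543.

[6] G. H. Gunaratne, A. Ratnaweera, and K. Tennekone, Phys. Rev. E **59**, 5058 (1999).

[7] S. Hu, D. I. Goldman, D. J. Kouri, D. K. Hoffman, H. L. Swinney, and G. H. Gunaratne, arXiv:nlin/0401022.

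[8] D. Boyer, arXiv:cond-mat/0403227; H. Qian and G. F. Mazenko, arXiv:cond-mat/0506703.

[9] K. Kawasaki, M. C. Yalabik, and J. D. Gunton, Phys. Rev. A **17**, 455 (1978).

[10] M. Hairer, K. Lê, and T. Rosati, arXiv:2201.08426.

[11] A. J. Bray, Adv. Phys. **43**, 357 (1994); E. Aurell, U. Frisch, J. Lutsko, and M. Vergassola, J. Fluid Mech. **238**, 467 (1992).

[12] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007). The supremum of a centered Gaussian field exceeds its mean by $y$ with probability at most $\exp(-y^2/2s^2)$, where $s^2$ is the largest variance. Here the means are uniformly bounded by Sobolev embedding.

[13] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011). We use the equivariant, parameter-dependent theorem, which gives a local invariant manifold of any prescribed finite smoothness.

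[14] A. Mielke, Commun. Math. Phys. **189**, 829 (1997).

[15] H. Triebel, *Theory of Function Spaces* (Birkhäuser, 1983), Chap. 1.

[16] M. V. Berry, J. Phys. A **10**, 2083 (1977).

[17] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.
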